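\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sT}{\mathcal T}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\sG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bU}{\overline U}
\newcommand{\bS}{\overline\Sigma}
\DeclareMathOperator{\Sym}{Sym}
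\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\title{An Orbit Parametrization for K3 Surfaces of Genus 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the moduli space of pointed K3 surfaces of genus $24$, up to birational equivalence, as the space of orbits of a $24$-dimensional representation of $\SL_2$. It follows that the universal K3 surface of genus $24$ is rational, and that the moduli space of polarized K3 surfaces of degree $46$ is unirational. The proof attaches to each surface a triple cover of $\PP^3$, and to each point of the surface a $3\times4\times4$ matrix. Together with a criterion of Lu, our result also yields O'Grady's generalized Franchetta conjecture in genus $24$.
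\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about any moduli space is whether its general member can be written down using free parameters, that is, whether the space is unirational. A positive answer usually comes from an explicit construction, which produces the objects being classified from the orbits of a group acting on linear data.

For the $19$-dimensional moduli space $\sF_g$ of complex K3 surfaces with a primitive polarization of degree $2g-2$, such a construction can exist only in small genus. Gritsenko, Hulek, and Sankaran \cite{GHS} proved that $\sF_g$ has nonnegative Kodaira dimension for all $g\geq41$ other than possibly $42$, $45$, $46$, and $48$. In the opposite direction, the cases $g\le5$ are classical, and Mukai \cite{Mu88,Mu92,Mu96,Mu06,Mu16} established unirationality for $g\le13$ and $g=16,18,20$. Special cubic fourfolds were used by Nuer \cite{Nuer} in genus $14$ and by Farkas and Verra \cite{FV22} in genus $22$. Most recently, Meng \cite{Meng21,Meng15} has treated genera $21$ and $15$ using moduli spaces of quiver representations. These results are collected in Table~\ref{table:known}; see also \cite{Kar} concerning genus $33$.

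\begin{table}[ht]
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|l|c|}
\hline
Genus & Source of the parametrization & Reference\\
\hline
$2$--$10$, $12$, $13$, $16$, $18$, $20$ & sections of vector bundles & \cite{Mu88,Mu92,Mu06,Mu16}\\
$11$ & curves of genus $11$ & \cite{Mu96}\\
$14$, $22$ & special cubic fourfolds & \cite{Nuer,FV14,FV22}\\
$15$, $21$ & quiver moduli spaces & \cite{Meng15,Meng21}\\
\hline
$24$ & $3\times4\times4$ matrices & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\medskip
\caption{Unirational parametrizations of $\sF_g$.}
\label{table:known}
\end{table}

One may ask the same question for the universal surface $\sF_{g,1}$, which parametrizes polarized K3 surfaces with a marked point. It is known to be rational, for example, for $g=8$ and $g=14$ \cite{DT,FV14}, and it is unirational for $g=22$ \cite{FV22}.

In this paper we settle both questions in genus $24$. Our main theorem is the following.

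\begin{theorem}\label{thm:main}
The universal K3 surface $\sF_{24,1}$ is birational to the quotient of
\[
\C^2\otimes\Sym^2\C^2\otimes\Sym^3\C^2
\]
by the diagonal action of $\SL_2$. In particular, $\sF_{24,1}$ is rational.
\end{theorem}

\begin{corollary}\label{cor:unirational}
The moduli space $\sF_{24}$ of polarized K3 surfaces of degree $46$ is unirational.
\end{corollary}

Theorem \ref{thm:main} is deduced from a canonical description in terms of curves. To a general curve $\Gamma$ of genus $3$ with a general line bundle $L$ of degree $6$, we attach in \S\ref{subsec:bundles} an $8$-dimensional vector space $\sH(\Gamma,L)$. We then prove:

\begin{theorem}\label{thm:triples}
The space $\sF_{24,1}$ is birational to the moduli space of triples $(\Gamma,L,W)$, where $\Gamma$ is a curve of genus $3$, $L$ is a line bundle of degree $6$ on $\Gamma$, and $W$ is a $6$-dimensional subspace of $\sH(\Gamma,L)$.
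\end{theorem}

The curve arises as follows. A very general K3 surface $S$ of genus $24$ carries rigid vector bundles $E$ and $F$ of ranks $4$ and $3$, and $\Hom(E,F)$ has dimension $4$. Every nonzero homomorphism degenerates along a subscheme of length $3$. These subschemes sweep out a threefold that is both a triple cover of $\PP^3$ and a family of sextic curves of genus $3$ over $S$. The curve $\Gamma$ is the fiber over the marked point; it is cut out by the $3\times4\times4$ matrix $\Hom(E,F)\otimes E_p\to F_p$.

The use of such pairs of bundles goes back to Mukai's model in genus $16$ \cite{Mu16}, and it has been developed systematically by Meng \cite{Meng21,Meng15}. In particular, \cite[Theorem 1.1]{Meng15} embeds K3 surfaces of genus $24$ in a $24$-dimensional quiver moduli space by means of bundles of ranks $3$ and $2$, but gives no parametrization in this genus. The difficulty is that the linear data one finds are not general. With our pair $(E,F)$, the surface is encoded by ten cubic forms on $\PP^3$ having eleven linear syzygies, whereas ten general cubics have only five. The key point of this paper is that this nonlinear condition can be solved after restriction to $\Gamma$. There the syzygies generate a vector bundle of rank $5$, and we show that this bundle depends only on $(\Gamma,L)$. What remains is the free choice of $W$.

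Finally, a recent criterion of Lu \cite{Lu} turns Theorem \ref{thm:main} into a statement about zero-cycles.

\begin{corollary}\label{cor:franchetta}
O'Grady's generalized Franchetta conjecture holds in genus $24$.
\end{corollary}

\medskip
\noindent\textbf{Outline.} Background and notation are collected in \S\ref{sec:prelims}. In \S\ref{sec:boxes} we study $3\times4\times4$ matrices and define $\sH(\Gamma,L)$. In \S\ref{sec:covers} we construct the triple cover and show that a pointed surface can be recovered from linear data. Theorem \ref{thm:triples} is proved in \S\ref{sec:pointed} and Theorem \ref{thm:main} in \S\ref{sec:binary}. The two corollaries are deduced in \S\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Sheaves and curves on K3 surfaces}

Let $S$ be a K3 surface with $\Pic S=\Z H$, where $H$ is ample and $H^2=46$. If a coherent sheaf $X$ has rank $r$ and $c_1(X)=dH$, we call $d$ its \emph{degree}, and we write $v(X)=(r,d,s)$ with $s=\chi(X)-r$. The Riemann--Roch theorem reads
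\[
\chi(X,X')=rs'+r's-46dd'.
\]
By \emph{stable} we mean torsion-free and slope-stable. A torsion-free sheaf of degree $-1$ is stable exactly when all of its nonzero subsheaves have negative degree. In that case its torsion-free quotients of smaller rank have degree at least $0$.

We will use the following three results.

\begin{theorem}[{Mukai, Yoshioka; see \cite[\S6.1]{HL} and \cite[Theorem 8.1]{Yo01}}]\label{thm:mukai}
A stable sheaf with $v=(r,d,s)$ satisfies $rs\le23d^2+1$. If $r>0$, $d=\pm1$, and $rs=24$, then there is exactly one stable sheaf with $v=(r,d,s)$, and it is locally free.
\end{theorem}

\begin{lemma}[{Yoshioka \cite[Lemma 2.1]{Yo99}}]\label{lem:yoshioka}
Let $X$ and $X'$ be stable sheaves of ranks $r,r'$ and degrees $d,d'$, with $X$ locally free and $rd'-r'd=1$. Then the middle term of any nonsplit extension $0\to X\to X''\to X'\to0$ is stable.
\end{lemma}

\begin{theorem}[{Ciliberto--Knutsen \cite[Theorem 0.1]{CK}}]\label{thm:CK}
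On a general polarized K3 surface $(S,H)$ of genus $24$, there is an irreducible curve in $|H|$ whose normalization has genus $12$ and carries a pencil of degree $3$.
\end{theorem}

Their theorem gives such a curve, in genus $p$ with $\delta$ nodes and a pencil of degree $k$, whenever $\delta\ge\alpha\bigl(p-\delta-(k-1)(\alpha+1)\bigr)$ for $\alpha=\lfloor(p-\delta)/(2k-2)\rfloor$. For $(p,\delta,k)=(24,12,3)$ we have $\alpha=3$, and equality holds.

\subsection{Triple covers}\label{subsec:cubic}

Let $\pi:\sZ\to P$ be finite and flat of degree $3$, and put $\sT=\pi_*\sO_\sZ/\sO_P$. The rule $x\mapsto1\wedge x\wedge x^2$ defines the \emph{binary cubic form} of the cover,
\[
c\in H^0(P,\Sym^3\sT^\vee\otimes\det\sT)
\]
(see \cite{DF,Mir}). Over a point where $\pi$ is \'etale, the fiber of $\pi_*\sO_\sZ$ is $\C^3$ and $c$ is the Vandermonde determinant. Its three roots are then the lines in $\C^3/\C$ spanned by the three primitive idempotents.

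\subsection{Fields of invariants}\label{subsec:invariants}

We need two standard facts, for which we refer to \cite[\S3]{CTS}. Let a linear algebraic group $G$ act on an irreducible variety $X$.
\begin{itemize}
\item (\emph{Slice method}) If $G$ has a dense orbit on a variety $X'$, with stabilizer $G'$, then $\C(X\times X')^G\cong\C(X)^{G'}$.
\item (\emph{No-name lemma}) If the action on $X$ is generically free, then every $G$-linearized vector bundle on $X$ is equivariantly trivial over a dense invariant open set.
\end{itemize}

\subsection{Notation and conventions}

\begin{itemize}
\item We work over $\C$, and $\PP(V)$ is the space of lines in $V$.
\item A twist $(k)$ always refers to a projective space, never to the polarization of $S$. Pullbacks to a product are suppressed from the notation.
\item On a curve we often omit the sign $\otimes$ when tensoring with a line bundle.
\item A \emph{very general} point is one outside a suitable countable union of proper subvarieties. The bundles given by Theorem \ref{thm:mukai} exist in families over a variety \'etale over a dense open subset of $\sF_{24}$. Invariants constructed from them therefore define rational maps on $\sF_{24,1}$, which is irreducible of dimension $21$.
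\end{itemize}

\section{Boxes: \texorpdfstring{$3\otimes4\otimes4$}{3x4x4}}\label{sec:boxes}

Let $V$, $A$, and $B$ be vector spaces of dimensions $4$, $4$, and $3$, and let $G=\GL(V)\times\GL(A)\times\GL(B)$. A \emph{box} is an element $\tau\in\Hom(B,A\otimes V^\vee)$. For $w\in V$, it gives a linear map $\tau_w:B\to A$.

\subsection{Construction of curves}

Let $\Gamma\subset\PP(V)$ be the scheme defined by the $3\times3$ minors of $\tau_w$. We call $\tau$ \emph{nondegenerate} if $\Gamma$ is a smooth curve, and we assume this for the rest of the section. The Hilbert--Burch theorem gives a resolution
\begin{equation}\label{eq:HB}
0\to B\otimes\sO(-4)\to A\otimes\sO(-3)\to I_\Gamma\to0.
\end{equation}
Thus $\Gamma$ is a connected, projectively normal curve of degree $6$ and genus $3$. Write $L=\sO_\Gamma(1)$, and let $K$ be the canonical bundle. Then $V^\vee=H^0(L)$, the space $A$ consists of the cubics through $\Gamma$, and $B$ consists of their linear syzygies. Hence the $G$-orbit of $\tau$ and the isomorphism class of $(\Gamma,L)$ determine each other.

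The next lemma is classical. Its first two parts come from slicing the box in two directions; compare \cite{Beau}, and \cite[\S4.1]{BHK} for the same argument with cubical matrices.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item[(a)] The map $\tau_w$ has rank exactly $2$ at every point of $\Gamma$.
\item[(b)] The cokernel of the transpose $A^\vee\otimes\sO(-1)\to B^\vee\otimes\sO$ is $K$. We have $B^\vee=H^0(K)$, and $\Gamma$ is not hyperelliptic.
\item[(c)] The line bundles $LK^{-1}$ and $K^2L^{-1}$ have no cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
Where the rank is at most $1$, all partial derivatives of the $3\times3$ minors vanish. This proves (a).

Applying $\mathcal{H}om(-,\sO(-4))$ to \eqref{eq:HB} gives the first two claims of (b). The canonical map therefore sends $w$ to the line $\ker\tau_w$. Its fibers are linear subspaces contained in $\Gamma$, so they are points.

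The two bundles in (c) are Serre dual and have Euler characteristic $0$. If $L\cong K(x+y)$, then $h^0(L(-x-y))=3$, which is impossible because $L$ is very ample with $h^0(L)=4$.
\end{proof}

\subsection{Vector bundles}\label{subsec:bundles}

Put
\[
R=\coker\bigl(K^{-1}\to H^0(K)^\vee\otimes\sO_\Gamma\bigr),\qquad \eta=L^2K^{-2}.
\]
The bundle $R$ has rank $2$ and determinant $K$. By Lemma \ref{lem:box}, the box induces an inclusion of a subbundle
\[
\iota:R\hookrightarrow A\otimes L.
\]
The line bundle $\eta$ has degree $4$, so $h^0(\eta)=2$ unless $\eta\cong K$, in which case $h^0(\eta)=3$. Note also that $L\eta^{-1}=K^2L^{-1}$ has no cohomology.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(a)] $H^0(R)=B$.
\item[(b)] The bundle $R^\vee L$ is globally generated, with $h^0=4$ and $h^1=0$.
\item[(c)] $H^0(R\eta^{-1})=0$ and $h^0(R\eta)=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
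Part (a) is Serre dual to the surjectivity of $H^0(K)\otimes H^0(K)\to H^0(K^2)$, which holds for a plane quartic.

We have $R\cong R^\vee K\subset H^0(K)\otimes K$. So $H^0(RM)=0$ for every line bundle $M$ with $H^0(KM)=0$. Taking $M=KL^{-1}$ gives $H^1(R^\vee L)=0$ by duality, and then $h^0(R^\vee L)=4$ by Riemann--Roch. Global generation follows by dualizing $\iota$.

Taking $M=\eta^{-1}$ gives the vanishing in (c) when $\eta\not\cong K$. When $\eta\cong K$, it says that $H^0(R^\vee)=0$, which is clear from the definition of $R$. By duality $H^1(R\eta)=0$, so $h^0(R\eta)=8$.
\end{proof}

Suppose now that $|\eta|$ is a base-point-free pencil, as is the case for a general pair $(\Gamma,L)$. By the base-point-free pencil trick and Lemma \ref{lem:R}(c), the map $H^0(R)\otimes H^0(\eta)\to H^0(R\eta)$ is injective. Its cokernel
\[
Y=H^0(R\eta)\big/\bigl(H^0(R)\otimes H^0(\eta)\bigr)
\]
has dimension $2$. Serre duality identifies $\Ext^1(\eta,R)$ with $H^0(R\eta)^\vee$. Under this identification, $Y^\vee$ is the space of extensions of $\eta$ by $R$ to which all sections of $\eta$ lift. Let
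\begin{equation}\label{eq:N0}
0\to Y\otimes R\to N_0\to\eta\to0
\end{equation}
be the corresponding universal extension. It is unique up to a unique isomorphism of extensions, because $\Hom(\eta,R)=0$. By construction, $N_0$ has rank $5$ and $h^0(N_0)=8$.

\begin{definition}\label{def:H}
We set $\sH(\Gamma,L)=H^0(N_0^\vee L)$. Since $L\eta^{-1}$ has no cohomology,
\begin{equation}\label{eq:H}
\sH(\Gamma,L)=Y^\vee\otimes H^0(R^\vee L),
\end{equation}
and this space has dimension $8$.
\end{definition}

Let $\sP$ be the moduli space of pairs $(\Gamma,L)$ of genus $3$ and degree $6$; it is irreducible of dimension $9$. Let $\sG$ be the moduli space of triples $(\Gamma,L,W)$ with $(\Gamma,L)$ general and $W\in\Gr(6,\sH(\Gamma,L))$. It is irreducible of dimension $9+12=21$.

\section{Triple covers of \texorpdfstring{$\PP^3$: $4\otimes10\otimes11$}{P3: 4x10x11}}\label{sec:covers}

Let $(S,H)$ be a K3 surface of genus $24$ with $\Pic S=\Z H$. Let $E$ and $F$ be the stable bundles with
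\[
v(E)=(4,1,6),\qquad v(F)=(3,1,8).
\]
Put
\[
V=\Hom(E,F),\qquad U=H^0(E)^\vee,\qquad \Sigma=H^0(F)^\vee.
\]
We will see that these spaces have dimensions $4$, $10$, and $11$. The action of $V$ on global sections gives a tensor $\Sigma\to U\otimes V^\vee$. A point $p\in S$ gives subspaces $F_p^\vee\subset\Sigma$ and $E_p^\vee\subset U$, on which the tensor restricts to a box $\tau_p$. We call the tensor, together with these two subspaces, the \emph{marked tensor} of $(S,p)$.

The goal of this section is the following theorem. Admissible pairs are introduced in Definition \ref{def:admissible}; a very general point of $\sF_{24,1}$ is admissible.

\begin{theorem}\label{thm:torelli}
Two admissible pairs with isomorphic marked tensors are isomorphic.
\end{theorem}

\subsection{Construction of triple covers}

We begin with some consequences of stability. The vanishing arguments follow the pattern of \cite[Proposition 2.4]{Meng15}.

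\begin{proposition}\label{prop:EF}
\begin{enumerate}
\item[(a)] If $Z\subset S$ has length at most $2$, then $H^1(E\otimes I_Z)=H^1(F\otimes I_Z)=0$. In particular, $E$ and $F$ are globally generated, $h^0(E)=10$, and $h^0(F)=11$.
\item[(b)] We have $\dim V=4$. The transpose of each nonzero $w\in V$ fits in an exact sequence
\[
0\to F^\vee\to E^\vee\to I_{Z_w}\to0,
\]
where $Z_w$ has length $3$.
\item[(c)] Let $Z$ have length $3$. If $H^0(E\otimes I_Z)\ne0$ or $H^1(F\otimes I_Z)\neq0$, then $Z=Z_w$ for some $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $Z$ have length $n$, so that $v(I_Z)=(1,0,1-n)$. By Serre duality and Lemma \ref{lem:yoshioka}, if $H^1(E\otimes I_Z)\ne0$, then some extension of $I_Z$ by $E^\vee$ is stable, with $v=(5,-1,7-n)$. For $F$ we obtain in the same way a stable sheaf with $v=(4,-1,9-n)$. In both cases Theorem \ref{thm:mukai} forces $n\ge3$. Since $H^2(E)=H^2(F)=0$ by stability, Riemann--Roch gives the stated dimensions.

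(b) We have $\chi(E,F)=4$, and $\Hom(F,E)=0$ by stability. A nonsplit extension of $F$ by $E$ would be stable with $v=(7,2,14)$, contradicting Theorem \ref{thm:mukai}. By Serre duality, $\Ext^1(E,F)=\Ext^2(E,F)=0$, and so $\dim V=4$.

The image of a nonzero map $F^\vee\to E^\vee$ has negative degree. It is therefore not a quotient of $F^\vee$ of smaller rank, and the map is injective. The saturation of $F^\vee$ in $E^\vee$ is reflexive and again has degree $-1$, so it equals $F^\vee$. The cokernel is thus torsion-free, with $v=(1,0,-2)$.

(c) If $H^1(F\otimes I_Z)\ne0$, then the extension in (a) has $v=(4,-1,6)$, so it is $E^\vee$. Suppose instead that there is a nonzero map $E^\vee\to I_Z$. Its image has degree at least $0$, so it is $I_{Z'}$ for some $Z'\supset Z$ of finite length $n'$. Its kernel is stable, with $v=(3,-1,5+n')$. Hence $n'=3$, and the kernel is $F^\vee$.
\end{proof}

Let $P=\PP(V)$, and let $\sZ\subset S\times P$ be the degeneracy locus of the universal map $E(-1)\to F$. By (b), it has the resolution
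\begin{equation}\label{eq:univ}
0\to F^\vee(-4)\to E^\vee(-3)\to I_\sZ\to0.
\end{equation}
It is a Cohen--Macaulay threefold, and the projection $\pi:\sZ\to P$ is finite and flat of degree $3$. Let $q:\sZ\to S$ be the other projection. The fiber $\Gamma_p=q^{-1}(p)\subset P$ is the scheme attached to the box $\tau_p$.

Push \eqref{eq:univ} forward to $P$, using $H^2(E^\vee)=U$ and $H^2(F^\vee)=\Sigma$. The first direct image of $I_\sZ$ is $\sT=\pi_*\sO_\sZ/\sO_P$, and the second is $\sO_P$. We obtain an exact sequence of vector bundles
\begin{equation}\label{eq:T}
0\to\sT\to\Sigma\otimes\sO(-4)\to U\otimes\sO(-3)\to\sO_P\to0.
\end{equation}
The middle map is our tensor, and the last map restricts on $E_p^\vee$ to the maximal minors of $\tau_p$. Note that $\det\sT=\sO(-14)$.

\subsection{Singularities}

We control the singularities of $\sZ$ by finding one line in $P$ whose preimage is smooth. The bundles in the proof are of Lazarsfeld--Mukai type \cite{Laz}, and they are built from powers of a pencil as in \cite[\S3]{CK}.

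\begin{proposition}\label{prop:smooth}
Suppose that $S$ contains a curve as in Theorem \ref{thm:CK}. Then $\sZ$ is irreducible and normal, and its singular locus has dimension at most $1$. For general $p\in S$, the box $\tau_p$ is nondegenerate.
\end{proposition}

\begin{proof}
Let $\nu:C\to S$ be the normalization of the curve. After removing base points, we have a base-point-free pencil $\Pi\subset H^0(C,M)$, where $M$ has degree $d\le3$. For $j=2,3$, put
\[
X_j=\ker\bigl(\Sym^j\Pi\otimes\sO_S\to\nu_*M^j\bigr).
\]
The map has a cokernel of finite length $c_j$. The sheaf $X_j$ has degree $-1$ and no nonzero sections.

We claim that $X_j$ is stable. A nonzero subsheaf of degree at least $0$ would agree, outside a finite set, with a trivial subbundle of $\Sym^j\Pi\otimes\sO_S$. This subbundle would map to zero in the pure sheaf $\nu_*M^j$, and would give sections of $X_j$. This proves the claim.

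Since $\chi(M^j)=jd-11$, we find
\[
v(X_2)=(3,-1,14-2d+c_2),\qquad v(X_3)=(4,-1,15-3d+c_3).
\]
Theorem \ref{thm:mukai} now forces $d=3$ and $c_2=c_3=0$, and it shows that $X_2\cong F^\vee$ and $X_3\cong E^\vee$. Multiplication by elements of $\Pi$ gives an injection $\Pi\to\Hom(X_2,X_3)=V$, and hence a line $\ell=\PP(\Pi)\subset P$.

On $S\times\ell$, multiplication by the tautological section of $\Pi\otimes\sO_\ell(1)$ maps the sequence defining $X_2$, twisted by $\sO_\ell(-1)$, injectively to the sequence defining $X_3$. Let $\tilde\nu:C\to S\times\ell$ be given by $\nu$ and the pencil. The three cokernels form an exact sequence
\[
0\to\coker\bigl(F^\vee(-1)\to E^\vee\bigr)\to\sO(3)\to\tilde\nu_*M^3\to0.
\]
The surjectivity on the right shows that $\tilde\nu$ is a closed immersion. Comparing with \eqref{eq:univ}, we see that its image is $\pi^{-1}(\ell)$.

The smooth curve $\pi^{-1}(\ell)$ is locally cut out by two equations in the threefold $\sZ$, so $\sZ$ is smooth along it. The image in $P$ of the singular locus thus misses a line, and has dimension at most $1$. Being Cohen--Macaulay, $\sZ$ is normal. Each of its components meets the connected curve $\pi^{-1}(\ell)$, so $\sZ$ is irreducible.

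Finally, every $\Gamma_p$ is nonempty, since it is a degeneracy locus of expected codimension $2$ in $\PP^3$ for a matrix of linear forms. So $q$ is surjective. Its general fiber is a curve that misses the singular locus, and this curve is smooth by generic smoothness.
\end{proof}

\subsection{Reverse construction}

We assume from now on that $S$ is as in Proposition \ref{prop:smooth}. The bundle $\sT$ is visibly determined by the tensor. To recover $\sZ$, we must also recover the binary cubic form on $\sT$.

Let $\sC=\coker(E(-1)\to F)$, a sheaf on $S\times P$ supported on $\sZ$. If $\tau_p$ is nondegenerate, then $\sC$ restricts to $K$ on $\Gamma_p$, by Lemma \ref{lem:box}(b).

\begin{lemma}\label{lem:cubic}
For general $p\in S$, the restriction map
\begin{equation}\label{eq:restriction}
H^0\bigl(S\times P,(\Sym^3\sC)(-2)\bigr)\to H^0(\Gamma_p,K^3L^{-2})
\end{equation}
is injective.
\end{lemma}

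\begin{proof}
The third symmetric power of the complex $E(-1)\to F$ is
\[
0\to\wedge^3E(-3)\to\wedge^2E\otimes F(-2)\to E\otimes\Sym^2F(-1)\to\Sym^3F.
\]
We claim that it is a resolution of $\Sym^3\sC$. Away from $\sZ$ it is exact. At a point of $\sZ$ where $E(-1)\to F$ has rank $2$, it is locally homotopy equivalent to the Koszul complex of the two equations of $\sZ$. The remaining points are singular points of $\sZ$, so they have codimension at least $4$ in $S\times P$. The claim follows from the acyclicity lemma \cite[Lemme 1.8]{PS}.

Twist by $\sO(-2)$ and push forward to $S$. Only $H^3(\sO(-5))\cong V$ and $H^3(\sO(-4))\cong\C$ contribute, so the direct image of $(\Sym^3\sC)(-2)$ is
\[
\ker\bigl(\wedge^3E\otimes V\to\wedge^2E\otimes F\bigr).
\]
This sheaf is torsion-free. Its rank is $h^0(\Gamma_p,K^3L^{-2})$ for general $p$, and this is at most $1$ because $K^3L^{-2}$ has degree $0$. Now $\wedge^3E\cong E^\vee\otimes H$ is stable of rank $4$ and degree $3$. A subsheaf of rank $1$ of $\wedge^3E\otimes V$ therefore has degree at most $0$, and its space of sections has dimension at most $1$. A generator of this space, if there is one, is nonzero at a general point $p$.
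\end{proof}

\begin{definition}\label{def:admissible}
A pair $(S,p)$ is \emph{admissible} if $\Pic S=\Z H$, the surface $S$ is as in Proposition \ref{prop:smooth}, the box $\tau_p$ is nondegenerate, the curve $\Gamma_p$ is not contained in the branch locus of $\pi$, and the map \eqref{eq:restriction} is injective.
\end{definition}

The last three conditions are constructible in families, and they hold for a general point of a very general surface. So a very general point of $\sF_{24,1}$ is admissible.

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $(S,p)$ and $(S',p')$ be admissible, and identify their marked tensors. They then have the same space $P$, the same bundle $\sT$ by \eqref{eq:T}, and the same curve $\Gamma\subset P$. They also have the same line subbundle $\Lambda\subset\sT|_\Gamma$, whose fiber at $w$ is the kernel of $(\tau_p)_w$. Let $c$ and $c'$ be the cubic forms of the two covers, and let $P^\circ\subset P$ be the open set over which both are \'etale. It meets $\Gamma$.

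We first locate the roots of $c$. Let $w\in P^\circ$ and $x\in Z_w$. The map
\[
H^0(\sO_{Z_w})\to H^1(I_{Z_w})\to H^2(F^\vee)=\Sigma
\]
is induced by a morphism $\sO_{Z_w}\to F^\vee[2]$. On the summand supported at $x$, it therefore factors through $\Ext^2(\sO_x,F^\vee)=F_x^\vee$. So the idempotent at $x$ spans the line $\sT_w\cap F_x^\vee=\ker(\tau_x)_w$. By \S\ref{subsec:cubic}, the roots of $c$ at $w$ are the three lines $\ker(\tau_x)_w$ with $x\in Z_w$. The same holds for $c'$. In particular, $c'$ vanishes on $\Lambda$.

Dualizing \eqref{eq:T} shows that $\sT^\vee(-4)$ is the cokernel of $H^0(E)\otimes\sO(-1)\to H^0(F)\otimes\sO$. Evaluation of sections thus gives a map $\sT^\vee(-4)\to\sC$ on $S\times P$. Where $(\tau_x)_w$ has rank $2$, this map is dual to the inclusion of $\ker(\tau_x)_w$ in $\sT_w$. Since $\det\sT=\sO(-14)$, it induces a map
\[
\Sym^3\sT^\vee\otimes\det\sT\to(\Sym^3\sC)(-2).
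\]
The image of $c'$ vanishes along $\Gamma_p$, so it is zero by admissibility. Hence $c$ and $c'$ have the same roots over $P^\circ$.

It follows that $\sZ$ and $\sZ'$ are isomorphic over $P^\circ$. Both are normal and finite over $P$, so the isomorphism extends over $P$. It carries $q^{-1}(p)$ to $q'^{-1}(p')$, because both curves correspond to the root $\Lambda$.

Identify $\sZ$ with $\sZ'$. The line bundle $q'^*H'$ has degree $0$ on $q^{-1}(p)$. The map $q$ is flat along this fiber, so $q'^*H'$ has degree $0$ on the general fiber of $q$, which is a smooth connected curve. Thus $q'=f\circ q$ for a rational map $f:S\dashrightarrow S'$. By symmetry $f$ is birational, and it is therefore an isomorphism of K3 surfaces. It sends $p$ to $p'$, and it preserves the ample generators of the Picard groups.
\end{proof}

\section{Pointed K3 surfaces: \texorpdfstring{$3\otimes4\otimes4$ and $\Gr(6,8)$}{3x4x4 and Gr(6,8)}}\label{sec:pointed}

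We now restrict the marked tensor of an admissible pair $(S,p)$ to the curve $\Gamma=\Gamma_p$, and prove the following precise form of Theorem \ref{thm:triples}.

\begin{theorem}\label{thm:pointed}
For a very general pair $(S,p)$, the space $H^0(E\otimes\fm_p)$ is naturally a $6$-dimensional subspace $W$ of $\sH(\Gamma,L)$. The map $(S,p)\mapsto(\Gamma,L,W)$ is a birational equivalence $\sF_{24,1}\dashrightarrow\sG$.
\end{theorem}

We use the notation of \S\ref{sec:boxes} for the box $\tau=\tau_p$, so that $A=E_p^\vee$ and $B=F_p^\vee$. We do not know at the outset that $(\Gamma,L)$ is general. Until Proposition \ref{prop:dominant}, therefore, we assume nothing about $|\eta|$.

\subsection{Construction of a bundle of rank five}

Put $\bU=U/A$ and $\bS=\Sigma/B$. These spaces have dimensions $6$ and $8$, and they are dual to $H^0(E\otimes\fm_p)$ and $H^0(F\otimes\fm_p)$. The cubics in $A$ vanish on $\Gamma$. So \eqref{eq:T} gives an exact sequence
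\[
\bS\otimes\sO_\Gamma\to\bU\otimes L\to L^4\to0.
\]
Let $N\subset\bU\otimes L$ be the kernel of the second map. It is a vector bundle of rank $5$ and determinant $L^2$, and it is generated by $\bS$.

Next we take first derivatives at $p$. Let $T$ be the tangent space of $S$ at $p$. The ideal $\fm_p^2$ needs three generators, while $\tau_w$ always has rank at least $2$. So $\fm_p^2$ is not the ideal of any $Z_w$, and Proposition \ref{prop:EF}(c) gives
\[
H^0(E\otimes\fm_p^2)=0,\qquad H^1(F\otimes\fm_p^2)=0.
\]
Dualizing the maps that send a section vanishing at $p$ to its derivative, we obtain a surjection and an injection
\[
j:T\otimes A\twoheadrightarrow\bU,\qquad T\otimes B\hookrightarrow\bS,
\]
which are compatible with the action of $V$. The kernel $J$ of $j$ has dimension $2$. A nonzero element of $J$ of rank $1$ would show that $H^0(E)$ does not surject onto the restriction of $E$ to some subscheme of length $2$. By Proposition \ref{prop:EF}(a), we conclude that
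\begin{equation}\label{eq:J}
\text{every nonzero $k\in J$ is injective as a map $T^\vee\to A$.}
\end{equation}

A \emph{frame} is a basis of $T$ together with two elements $u_1,u_2\in\bS$ that span a complement to $T\otimes B$. Frames depend on $4+16=20$ parameters. The map $T\otimes B\otimes\sO_\Gamma\to N$ factors through $T\otimes R$, where it is given by $j\circ\iota$. A frame therefore gives a surjection
\[
\gamma:\sE=R^{\oplus2}\oplus\sO_\Gamma^{\oplus2}\to N.
\]
Its kernel is a line bundle, isomorphic to $\det\sE\otimes(\det N)^{-1}=\eta^{-1}$. We thus have an exact sequence
\begin{equation}\label{eq:presentation}
0\to\eta^{-1}\xrightarrow{\ s\ }\sE\xrightarrow{\ \gamma\ }N\to0,
\end{equation}
where $s$ is a nowhere vanishing section of $\sE\eta$, well defined up to a scalar. Write $s=(t_1,t_2,a_1,a_2)$ with $t_i\in H^0(R\eta)$ and $a_i\in H^0(\eta)$, and view $t=(t_1,t_2)$ as an element of $T\otimes H^0(R\eta)$. Then
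\begin{equation}\label{eq:relation}
j(\iota t)+a_1u_1+a_2u_2=0\quad\text{in }\bU\otimes H^0(\eta L).
\end{equation}
By Lemma \ref{lem:R}(a) we may identify $\bS$ with $H^0(\sE)$. It injects into $H^0(N)$, since $H^0(\eta^{-1})=0$.

\subsection{A residue computation}

The main step is to show that $s$ cannot be too degenerate.

\begin{proposition}\label{prop:residue}
The sections $a_1$ and $a_2$ are linearly independent.
\end{proposition}

\begin{proof}
Suppose not, and choose a nonzero $a\in H^0(\eta)$ of which both are multiples. Let $D$ be the divisor of $a$, viewed as a subscheme of length $4$. We will construct a nonconstant rational map from $\PP(J)\cong\PP^1$ to $\Gamma$.

Since $s$ vanishes nowhere, $t$ is nonzero at every point of $D$. By \eqref{eq:relation}, the restriction of $\iota t$ to $D$ lies in $J\otimes H^0(\eta L|_D)$. So \eqref{eq:J} shows that $t_1$ and $t_2$ are independent at every point of $D$. In other words,
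\[
\delta=t_1\wedge t_2\in H^0(K\eta^2)
\]
is nowhere zero on $D$.

Let $k\in J$ be general, complete it to a basis $k,k'$, and write
\[
\iota t|_D=xk+yk',\qquad x,y\in H^0(\eta L|_D).
\]
As $k$ is general, $y$ is nowhere zero on $D$. For $f\in H^0(L)$, the quotient $f\delta/y$ is a section of $K\eta|_D$. Dividing it by $a$ gives the polar part of a differential along $D$. We may therefore define $w\in H^0(L)^\vee=V$ by
\[
w(f)=\sum_{z\in D}\Res_z\frac{f\delta}{ya}.
\]
The restriction map $H^0(L)\to H^0(L|_D)$ is bijective, because $L\eta^{-1}$ has no cohomology. Hence $w\ne0$.

Now let $e\in A^\vee$ annihilate the plane $\im k$, and let $\xi\in B=H^0(R)$. Cramer's rule gives
\[
\delta\,\xi=(\xi\wedge t_2)\,t_1-(\xi\wedge t_1)\,t_2 .
\]
On $D$ we have $e(\iota t_i)=b_iy$, for constants $b_1,b_2$ determined by $k'$ and $e$. Applying $e\circ\iota$ to Cramer's rule, we find that on $D$
\[
\frac{e(\iota\xi)\,\delta}{y}=b_1(\xi\wedge t_2)-b_2(\xi\wedge t_1).
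\]
The right side is a global section of $K\eta$. After division by $a$, it becomes a meromorphic differential with poles only in $D$. The residue theorem gives $w(e(\iota\xi))=0$, that is, $e(\tau_w\xi)=0$.

This holds for all such $e$ and $\xi$, so $\im\tau_w\subset\im k$. Hence $[w]\in\Gamma$, and $\im\tau_w=\im k$ by Lemma \ref{lem:box}(a). Up to a scalar, $y$ depends linearly on $k$, so $[k]\mapsto[w]$ is a rational map $\PP(J)\dashrightarrow\Gamma$.

If this map were constant, all elements of $J$ would have image in one fixed plane. Then $J$ would be a pencil of $2\times2$ matrices and would contain a nonzero singular one, contrary to \eqref{eq:J}. So the map is nonconstant, which is impossible because $\Gamma$ has genus $3$.
\end{proof}

For any section $s$ of $\sE\eta$, let
\[
\mu_s:H^0(\sE^\vee L)\to H^0(\eta L)
\]
be contraction with $s$. Its source and target have dimensions $16$ and $8$, by Lemma \ref{lem:R}(b).

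\begin{corollary}\label{cor:mu}
For $s$ as in \eqref{eq:presentation}, the map $\mu_s$ is surjective. Consequently $H^1(N^\vee L)=0$, and $H^0(N^\vee L)=\ker\mu_s$ has dimension $8$.
\end{corollary}

\begin{proof}
Let $D_0$ be the base divisor of the pencil spanned by $a_1$ and $a_2$. It has degree at most $1$, since $\Gamma$ is not hyperelliptic. We have $H^1(L\eta^{-1}(D_0))=0$, so the pencil trick gives
\[
a_1H^0(L)+a_2H^0(L)=H^0(\eta L(-D_0)).
\]
If $D_0$ is a point, then $t$ is nonzero there. As $R^\vee L$ is globally generated, the image of $\mu_s$ then also contains a section that does not vanish at $D_0$. So $\mu_s$ is surjective. The remaining claims follow from the dual of \eqref{eq:presentation}, because $H^1(\sE^\vee L)=0$.
\end{proof}

\subsection{Moduli problem}

The inclusion $N\subset\bU\otimes L$ gives a map $\bU^\vee\to H^0(N^\vee L)$, whose kernel is $H^0(L^{-3})=0$. Let $W\subset H^0(N^\vee L)$ be its image. Thus $W\cong H^0(E\otimes\fm_p)$ has dimension $6$.

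\begin{lemma}\label{lem:recover}
The box $\tau$, the bundle $N$, and the subspaces $W\subset H^0(N^\vee L)$ and $\bS\subset H^0(N)$ determine $(S,p)$. Moreover, for a given identification of $\tau_p$ with $\tau$, the pair $([s],W)$ determines the frame up to a common scalar.
\end{lemma}

\begin{proof}
We have $H^0(NL^{-1})\subset H^0(NKL^{-1})=H^1(N^\vee L)^\vee=0$. So $\bU$ injects into $H^0(L^3)$.

The subspace $W$ determines the inclusion $NL^{-1}\to W^\vee\otimes\sO_\Gamma$. Its cokernel is isomorphic to $L^3$, by an isomorphism that is unique up to a scalar. This recovers the subspace $\bU\subset H^0(L^3)$ and, up to a scalar, the inclusion $N\subset\bU\otimes L$. In particular, it recovers $\bS$ as a subspace of $\bU\otimes V^\vee$.

Since $A$ is the space of all cubics through $\Gamma$, the space $U$ is the preimage of $\bU$ in $\Sym^3V^\vee$. Since $B$ is the space of all linear syzygies of $A$, the space $\Sigma$ consists of those linear syzygies of $U$ whose image in $\bU\otimes V^\vee$ lies in $\bS$. We have recovered the marked tensor, and Theorem \ref{thm:torelli} applies.

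For the last claim, note that $[s]$ determines $N$ as a quotient of $\sE$. By the above, $([s],W)$ then determines $\gamma:\sE\to\bU\otimes L$ up to a scalar. The induced isomorphism $H^0(\sE)\to\bS$ determines the frame.
\end{proof}

We now count dimensions.

\begin{proposition}\label{prop:dominant}
The map $\rho:\sF_{24,1}\dashrightarrow\sP$ sending $(S,p)$ to $(\Gamma,L)$ is dominant. For very general $(S,p)$, the system $|\eta|$ is a base-point-free pencil, and $t_1,t_2$ map to a basis of $Y$.
\end{proposition}

\begin{proof}
Let $\sP'$ be the closure of the image of $\rho$. Choose a very general point of $\sF_{24,1}$, with image $(\Gamma,L)$, and let $\Phi$ be a component of the fiber of $\rho$ through it. Then $\dim\Phi=21-\dim\sP'$, and the very general points of $\Phi$ are admissible.

After replacing $\Phi$ by an \'etale cover of an open subset, we may identify all the boxes $\tau_p$ in this family with one fixed box. Let $\widetilde\Phi\to\Phi$ be the bundle of frames, so that $\dim\widetilde\Phi=\dim\Phi+20$.

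Let $I$ be the variety of pairs $([s],W)$, where $[s]\in\PP(H^0(\sE\eta))$, the map $\mu_s$ is surjective, and $W\in\Gr(6,\ker\mu_s)$. It is irreducible, and Lemma \ref{lem:R}(c) gives
\[
\dim I=\bigl(16+2h^0(\eta)-1\bigr)+12=27+2h^0(\eta).
\]
Corollary \ref{cor:mu} provides a rational map $\widetilde\Phi\dashrightarrow I$. By Lemma \ref{lem:recover}, its general fibers have dimension at most $1$. Therefore
\begin{equation}\label{eq:count}
21-\dim\sP'=\dim\Phi\le8+2h^0(\eta).
\end{equation}

Since $h^0(\eta)\le3$, we first get $\dim\sP'\ge7$. The locus in $\sP$ where $\eta\cong K$ is finite over the moduli space of curves of genus $3$, so it has dimension $6$. Hence $h^0(\eta)=2$, and \eqref{eq:count} now gives $\dim\sP'=9$.

Thus $\rho$ is dominant, the pair $(\Gamma,L)$ is general, and $|\eta|$ is a base-point-free pencil. Moreover, equality holds in \eqref{eq:count}, so $\widetilde\Phi$ dominates $I$. For a general point of $\widetilde\Phi$, the sections $t_1,t_2$ therefore map to a basis of $Y$. This condition is constructible on $\sF_{24,1}$ and does not depend on the frame. It holds on a dense subset of $\Phi$, which passes through a very general point. So it holds on a dense open subset of $\sF_{24,1}$.
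\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointed}]
Let $(S,p)$ be very general. By Propositions \ref{prop:residue} and \ref{prop:dominant}, the sections $a_1,a_2$ form a basis of $H^0(\eta)$ and have no common zero. So \eqref{eq:presentation} gives an extension
\[
0\to T\otimes R\to N\to\eta\to0
\]
to which all sections of $\eta$ lift. Its class lies in $T\otimes Y^\vee=\Hom(Y,T)$.

We claim that this class is an isomorphism. If not, then for some nonzero $\lambda\in T^\vee$, the map $\lambda\otimes1:T\otimes R\to R$ extends to $N$. Composing the extension with $\gamma$ gives a relation
\[
\lambda(t)+a_1\xi_1+a_2\xi_2=0,\qquad \xi_1,\xi_2\in H^0(R).
\]
This contradicts the independence of $t_1$ and $t_2$ in $Y$.

Comparing with \eqref{eq:N0}, we obtain an isomorphism $N\cong N_0$, canonical up to a scalar. So $W$ becomes a subspace of $\sH(\Gamma,L)$, and we have a rational map $\sF_{24,1}\dashrightarrow\sG$. Since $h^0(N_0)=8$, we have $\bS=H^0(N)$. By Lemma \ref{lem:recover}, the triple $(\Gamma,L,W)$ therefore determines $(S,p)$. The map is thus injective on very general points. Both spaces are irreducible of dimension $21$, so it is birational.
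\end{proof}

\section{Binary forms: \texorpdfstring{$2\otimes\Sym^2(2)\otimes\Sym^3(2)$}{2 x Sym2(2) x Sym3(2)}}\label{sec:binary}

By Theorem \ref{thm:pointed}, it remains to compute the function field of $\sG$.

\begin{theorem}\label{thm:binary}
Let $Q$ be a $2$-dimensional vector space. Then
\[
\C(\sG)\cong\C(Q\otimes\Sym^2Q\otimes\Sym^3Q)^{\SL(Q)},
\]
and this field is purely transcendental over $\C$.
\end{theorem}

\subsection{The Grassmann bundle}

Let $X\subset\Hom(B,A\otimes V^\vee)$ be the open set of nondegenerate boxes for which $\Gamma$ has no nontrivial automorphisms and $|\eta|$ is a base-point-free pencil. By Proposition \ref{prop:dominant}, a general point of $\sP$ comes from $X$. The stabilizer in $G$ of each point of $X$ is the group $G_0\cong\mathbb G_m^2$ of triples of scalars that act trivially on all boxes. The spaces \eqref{eq:H} form a $G$-linearized vector bundle $\sH$ of rank $8$ on $X$, and
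\[
\C(\sG)=\C(\Gr(6,\sH))^G.
\]
The group $G_0$ acts nontrivially on $\sH$, so the no-name lemma does not apply to $\sH$ itself.

\begin{lemma}\label{lem:weight}
Over a dense invariant open subset of $X$, there is a $G$-equivariant isomorphism $\sH\cong(V\oplus V)\otimes\sO_X$.
\end{lemma}

\begin{proof}
Suppose that an element of $G_0$ acts on $V$ by the scalar $\alpha$. It acts trivially on $\Gamma$, $K$, and $R$. It acts by $\alpha^{-1}$ on $L$, and hence by $\alpha^{-2}$ on $\eta$ and on $Y$. By \eqref{eq:H}, it acts on $\sH$ by $\alpha^2\alpha^{-1}=\alpha$.

So $V^\vee\otimes\sH$ is linearized for the group $G/G_0$, which acts freely on $X$. By the no-name lemma, it has a basis of invariant sections over a dense invariant open set. Two general constant linear combinations of these sections give the required isomorphism, after shrinking that set.
\end{proof}

\subsection{Two slices}

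\begin{proof}[Proof of Theorem \ref{thm:binary}]
By Lemma \ref{lem:weight},
\[
\C(\sG)\cong\C\bigl(\Hom(B,A\otimes V^\vee)\times\Gr(6,V\oplus V)\bigr)^G.
\]
A point of $\Gr(6,V\oplus V)$ is the kernel of a surjection $V\oplus V\to Q$. Equivalently, it is given by a map $V\to Q\oplus Q$, and in general this map is an isomorphism. So $\GL(V)$ has a dense orbit on the Grassmannian, and the stabilizer is $\GL(Q)$ acting diagonally on $V=Q\oplus Q$. The slice method gives
\[
\C(\sG)\cong\C\bigl(\Hom(Q\otimes B,A)^{\oplus2}\bigr)^{\GL(Q)\times\GL(A)\times\GL(B)}.
\]

An element of $\Hom(Q\otimes B,A)$ is a pencil of $4\times3$ matrices. By Kronecker's classification of pencils, $\GL(A)\times\GL(B)$ has a dense orbit on this space. The orbit is represented by the multiplication map $Q\otimes\Sym^2Q\to\Sym^3Q$, whose stabilizer in $\GL(A)\times\GL(B)$ consists of the diagonal scalars. Its stabilizer in the full group is therefore
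\[
\{(g,\ \lambda\Sym^3g,\ \lambda\Sym^2g):g\in\GL(Q),\ \lambda\in\C^\times\}.
\]
This group acts on the second summand through the natural action of $\PGL(Q)$. Applying the slice method again, we find
\[
\C(\sG)\cong\C\bigl(\Hom(Q\otimes\Sym^2Q,\Sym^3Q)\bigr)^{\PGL(Q)}.
\]
Representations of $\SL(Q)$ are self-dual, so this is the field in the statement.

Finally, the Clebsch--Gordan formula gives
\[
Q\otimes\Sym^2Q\otimes\Sym^3Q\cong\Sym^6Q\oplus(\Sym^4Q)^{\oplus2}\oplus(\Sym^2Q)^{\oplus2}\oplus\C.
\]
The group $\PGL(Q)\cong\mathrm{SO}_3$ acts generically freely on $(\Sym^2Q)^{\oplus2}$. The field of invariants of this summand is freely generated by the three inner products of two vectors. By the no-name lemma, the other summands contribute $18$ further independent variables.
\end{proof}

Theorems \ref{thm:pointed} and \ref{thm:binary} together prove Theorem \ref{thm:main}.

\section{Applications and connections}\label{sec:applications}

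\subsection{Unirationality}

Forgetting the marked point gives a dominant map $\sF_{24,1}\to\sF_{24}$. So Corollary \ref{cor:unirational} follows at once from Theorem \ref{thm:main}.

\begin{remark}
The equivalence in Theorem \ref{thm:triples} is canonical, while the one in Theorem \ref{thm:main} depends on the choice made in Lemma \ref{lem:weight}. Our argument does not decide whether $\sF_{24}$ itself is rational. It cannot extend to arbitrarily many marked points, since Ma \cite{Ma} has shown that the moduli space of $n$-pointed K3 surfaces of fixed genus has Kodaira dimension $19$ for large $n$.
\end{remark}

\subsection{The generalized Franchetta conjecture}

For $g\ge3$, let $\mathcal S_g\to\sF_g'$ be the universal family over the open set of polarized K3 surfaces without automorphisms. O'Grady \cite[\S5]{OG} conjectured that every class in $\mathrm{CH}^2(\mathcal S_g)$ restricts, on each fiber, to a multiple of the Beauville--Voisin class, which is the class of a point on a rational curve \cite{BV}. The conjecture has been proved for $3\le g\le10$ and $g=12,13,16,18,20$ \cite{PSY}, for $g=14$ \cite{FL}, for $g=11$ and $22$ \cite{Lu}, and for $g=15$ \cite{Meng15}. We use the following criterion from a recent preprint; nothing in the preceding sections depends on it.

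\begin{theorem}[{Lu \cite[Theorem 1.2]{Lu}}]\label{thm:Lu}
If $g\ge3$ and $\mathcal S_g$ is rationally connected, then the generalized Franchetta conjecture holds in genus $g$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:franchetta}]
The variety $\mathcal S_{24}$ is a dense open subset of $\sF_{24,1}$. It is rational by Theorem \ref{thm:main}, so Theorem \ref{thm:Lu} applies.
\end{proof}

\end{document}
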